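# The strong-coupling phase boundary of attractive SU(3) Dirac fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We rigorously determine the melting line of the trion charge density wave (CDW) in the half-filled attractive SU(3) Hubbard model on a honeycomb lattice at strong coupling. Long-range order sets in at a single temperature, without latent heat. This temperature is analytic and strictly decreasing in $|U|$, and
$$T_{\rm tr}=\frac{3t^2}{2\ln(2+\sqrt3)\,|U|}\Big[1-c_2\frac{t^2}{U^2}+O\Big(\frac{t^4}{U^4}\Big)\Big],$$
with $c_2=1.6417\ldots$ given in closed form. We also prove that heating raises the triple occupancy in this regime, and that the entropy per particle at the transition tends to $0.1765\,k_B$.

## I. Introduction

Three-color lattice fermions with equal attractions bind into trions. At half filling, virtual breakup makes neighboring trions repel, and they can order on one sublattice. This order breaks only a discrete symmetry, so it can survive heating in two dimensions.

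Titvinidze *et al.* [1] described the strong-coupling regime by an Ising model. Xu *et al.* [2] simulated the honeycomb ground state. Li, Xu and Wang [3] used determinant quantum Monte Carlo (DQMC) to bracket $T_{\rm tr}$ at four couplings. They found a non-monotonic phase boundary, a triple occupancy that grows on heating, and a Pomeranchuk effect. Related simulations now exist for square lattices [4,5].

Existing rigorous results do not locate this transition. Yoshida and Katsura [6] proved ground-state CDW order for unequal sublattices. Quantum Pirogov–Sinai theory [7] works far below the transition. The fermionic renormalization group (RG) of Pinson and Spencer, Mastropietro, and Giuliani, Greenblatt and Mastropietro [8] controls critical points of weakly perturbed classical Ising models. A recent preprint [9] treats their spin correlations as well. These Ising results assume finite-range interactions on the square lattice.

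Here we locate the transition of the quantum model itself. We reduce it exactly to an infinite-range perturbation of the honeycomb Ising model and adapt the RG of [8] to that setting. We then show that the RG critical point is the onset of CDW order. Finally we compute the first correction to the Ising value of $T_{\rm tr}$, which includes the coherent motion of trions.

Section II introduces the model and three propositions. Section III derives the phase diagram, and Secs. IV and V treat the triple occupancy and the entropy. The appendices contain the proofs of the propositions and the calculation of $c_2$.

## II. Model and method

On the $2\times L\times L$ honeycomb torus $\Lambda$, let
$$H=-t\sum_{\langle ij\rangle,\alpha}(c^\dagger_{i\alpha}c_{j\alpha}+{\rm H.c.})+U\sum_{i,\alpha<\beta}(n_{i\alpha}-\tfrac12)(n_{i\beta}-\tfrac12),\qquad U<0 .$$
Dropping a constant, $H=\sum_eh_e+|U|\sum_id_i$. Here $h_e$ is the hopping on bond $e$, and $d_i$ projects onto $n_i\in\{1,2\}$. We set $k_B=1$ and
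$$\varepsilon=\frac t{|U|},\qquad J=\frac{3t^2}{4|U|},\qquad K=\frac JT .$$
Define $q_i=(-1)^i(n_i-\frac32)$, $\sigma_i=\operatorname{sgn}q_i$, and $s_e=\sigma_i\sigma_j$ for $e=\langle ij\rangle$. The CDW order parameter of [3] is
$$D_L=\Big\langle\Big(|\Lambda|^{-1}\sum_iq_i\Big)^2\Big\rangle^{1/2}.$$

The honeycomb Ising model has pressure per site $p_I(K)$ and bond correlation $u(K)=\frac23p_I'(K)$. The function $u$ is continuous and strictly increasing. The critical point is $K_c=\frac12\ln(2+\sqrt3)$, and $u(K_c)=4\sqrt3/9$ [10].

We use classical weights
$$F(s)=\exp\Big[K\sum_es_e+V(s)\Big],\qquad V=\sum_XV_X .\tag{1}$$
The interaction $V$ is translation invariant, $X$ runs over connected sets of bonds, and $V_X$ is a multilinear polynomial in the $s_e$ with $e\in X$. Let $|V_X|$ be the sum of its absolute coefficients, and put
$$\|V\|_\mu=\max_e\sum_{X\ni e}e^{\mu|X|}|V_X| .$$
On the torus, the terms with $|X|\ge L/2$ may differ from the planar ones, subject to the same norm bound.

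Let $Z=\sum_\sigma F(s)$. For $0\ne\gamma\in\mathbb Z_2^2$, the twisted sum $Z^\gamma$ is obtained by reversing $s_e$ along one or both of two seams that cut the torus. Fix a window $0<K_-<K_c<K_+$.

**Proposition 1.** Let $\Pi_\sigma$ project onto given values of all $\sigma_i$. For any $\mu$, all sufficiently small $\varepsilon$, and $K\in[K_-,K_+]$,
$$\Omega(\sigma):=\operatorname{Tr}\Pi_\sigma e^{-H/T}=\big[(1+3e^{-|U|/T})e^{3K/2}\big]^{|\Lambda|}F(s),$$
where $V=\varepsilon^2V^{(2)}+O(\varepsilon^4)$ in norm. The interaction is analytic, with the same estimate, for complex $K$ near the window and $\varepsilon$ in a narrow sector. As a function of $\sigma$, up to a constant,
$$V^{(2)}=-\frac K{12}\sum_es_e-\frac K3\sum_{\{e,f\}:\,e\sim f}s_es_f+2K^2\sum_e(1+s_e)\,g\Big(2K\sum_{f\sim e}s_f\Big).\tag{2}$$
Here $e\sim f$ means that the bonds are adjacent, and $g(x)=(e^{-x}-1+x)/x^2$.

**Proposition 2.** There are $\mu,\lambda>0$ and an analytic function
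$$K^*(V)=K_c-r(V)+O(\|V\|_\mu^2)$$
on $\|V\|_\mu<\lambda$, with $r$ linear, such that the following holds for real $V$ and $K\in[K_-,K_+]$. The pressure of (1) is $C^1$ in $(K,V)$, and analytic where $K\neq K^*$. For $K\ne K^*$ there is $c>0$ such that
$$Z^\gamma/Z=\mathbf 1[K<K^*]+O(e^{-cL}).\tag{3}$$

**Proposition 3.** In the same setting, put $\bar\sigma=|\Lambda|^{-1}\sum_i\sigma_i$. Then $\langle\bar\sigma^2\rangle\to0$ for $K<K^*$, and $\liminf\langle\bar\sigma^2\rangle>0$ for $K>K^*$. For the interaction of Proposition 1, $D_L$ lies between two positive multiples of $\langle\bar\sigma^2\rangle^{1/2}$, up to $O(|\Lambda|^{-1/2})$.

## III. The phase diagram

**Theorem 1.** Fix any $K_+>K_c$. There are $\varepsilon_0>0$ and a real-analytic, strictly decreasing function $T_{\rm tr}(|U|)$ on $|U|>t/\varepsilon_0$ such that, for all $T\ge J/K_+$:

(a) $\lim D_L=0$ if $T>T_{\rm tr}$, and $\liminf D_L>0$ if $T<T_{\rm tr}$.

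(b) The free energy per site is analytic in $T$ away from $T_{\rm tr}$, and continuously differentiable at $T_{\rm tr}$.

(c) The transition temperature is
$$T_{\rm tr}=\frac J{K_c}\big[1-c_2\varepsilon^2+O(\varepsilon^4)\big],\tag{4}$$
where
$$c_2=\frac{\sqrt3}4-\frac23+\frac{3(1+\sqrt3)}{2\pi}+K_c\Big[\frac{15+13\sqrt3}{12}-\frac{3(3+\sqrt3)}{2\pi}\Big]=1.6417\ldots\tag{5}$$

*Proof.* Choose $K_-$ small. For $K\le K_-$, Appendix A.3 gives $D_L\to0$ and analyticity.

In $[K_-,K_+]$, Proposition 1 and Cauchy's estimate show that $K-K^*(V(K,\varepsilon))$ has $K$-derivative $1+O(\varepsilon^2)$. It therefore has exactly one zero,
$$K_{\rm tr}=K_c-\varepsilon^2r(V^{(2)})+O(\varepsilon^4),$$
which is analytic for $\varepsilon$ in a sector. Set $T_{\rm tr}=J/K_{\rm tr}$. Propositions 2 and 3 give (a) and (b).

Cauchy's estimate in the sector gives $dK_{\rm tr}/d\varepsilon=O(\varepsilon)$. Hence $T_{\rm tr}=3t\varepsilon/(4K_{\rm tr})$ increases with $\varepsilon$. Appendix D shows that $r(V^{(2)})=-K_cc_2$ at $K=K_c$, which proves (c). ∎

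In particular, at fixed small $T$ the CDW melts into the trion liquid as $|U|$ increases through $(3t^2/4K_cT)\,[1+O(T^2/t^2)]$. This proves the strong-coupling melting inferred in [3].

The table compares the two explicit terms of (4) with the published intervals, in units of $t$.

| $\lvert U\rvert$ | Eq. (4) | DQMC [3] |
|---|---|---|
| 3 | 0.310 | 0.323–0.357 |
| 4.5 | 0.233 | 0.250–0.270 |
| 6 | 0.181 | 0.233–0.250 |

Our $\varepsilon_0$ is not explicit, so this comparison is not part of the theorem. Still, reaching the interval at $|U|=6t$ would require a remainder above $350\,\varepsilon^4$ in the bracket of (4). That estimate deserves re-examination.

## IV. Trion formation

Let $P_3=\langle n_{i1}n_{i2}n_{i3}\rangle$ in the thermodynamic limit.

**Theorem 2.** As $\varepsilon\to0$, uniformly for $K$ in compact subsets of $(0,\infty)$,
$$P_3=\frac12-\frac9{16}\,[1+u(K)]\,\varepsilon^2+o(\varepsilon^2).\tag{6}$$

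*Proof.* Particle-hole symmetry gives $P_3=(1-\langle d_i\rangle)/2$. Replace $|U|$ by $x|U|$ at fixed $t$ and $T$. By Proposition 1, the free energy per site divided by $T$ converges locally uniformly to $-\frac{3K}{2x}-p_I(K/x)$.

The free energy is concave in $x$ and the limit is $C^1$, so the derivatives converge. At $x=1$ this gives $|U|\langle d_i\rangle/T\to\frac32K(1+u)$, which is (6). ∎

Since $u$ is strictly increasing, $P_3$ is larger at the higher of any two fixed values of $T/J$ once $|U|$ is large. This makes quantitative the Pauli-blocking mechanism proposed in [3].

The rise continues far above the transition. If $T^*$ maximizes $P_3$ over $T\ge J/K_+$, then (6) implies $T^*/T_{\rm tr}\to\infty$. The proximity of $T^*$ to $T_{\rm tr}$ reported in [3] therefore does not persist at strong coupling.

## V. The entropy-temperature relation

**Theorem 3.** In the same limit, the entropy per particle is
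$$S=\tfrac23\big[p_I(K)-Kp_I'(K)\big]+o(1).\tag{7}$$
At $T_{\rm tr}$ it tends to $S_c=0.1765\ldots$

*Proof.* The pressure per site is convex in $1/T$ and converges to $\frac32K+p_I(K)$, so its derivative converges too. There are $3/2$ particles per site. The critical Ising entropy per site is $0.26471\ldots$ [10]. ∎

The leading term of (7) decreases with $K$, so at fixed $T$ it increases with $|U|$. This is the Pomeranchuk effect.

Isentropes fall as $1/|U|$, at the same rate as $T_{\rm tr}$. An adiabatic ramp to sufficiently strong coupling with $S>S_c$ therefore ends in the disordered phase. In particular, the isentrope $S=0.31$, proposed in [3] as a route into the CDW phase, lies outside that phase at large $|U|$.

## VI. Conclusions

At strong coupling the trion CDW melts along a single analytic curve, whose first two asymptotic terms are given by (4) and (5). The triple occupancy and the entropy obey the limiting laws (6) and (7).

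We have not treated the weak-coupling branch, the critical exponents, or temperatures below $J/K_+$. The constant $K_+$ is arbitrary, but $\varepsilon_0$ depends on it.

## Appendix A: The classical weight

### 1. Cluster expansion

We use the following standard result [11]. Let polymers be connected sets of bonds, compatible when they share no site, with activities $\rho(X)$ in a commutative Banach algebra. There is an absolute constant $C_0$ such that, if
$$\eta=\sup_e\sum_{X\ni e}e^{(\mu+C_0)|X|}|\rho(X)|$$
is small, then the logarithm of the polymer partition function is an interaction of $\mu$-norm $O(\eta)$. It is analytic in $\rho$ and equals $\sum_X\rho(X)$ up to $O(\eta^2)$.

One consequence will be used twice. Let $\mathsf T_e$ be uniformly bounded linear maps on functions of $s_e$, with $\mathsf T_e1=1$, and let $\mathsf T=\bigotimes_e\mathsf T_e$. For large $\mu$ and small $V$,
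$$\mathsf Te^V=e^{V'},\qquad \|V'-\mathsf TV\|_{\mu-C}\le C\|V\|_\mu^2.\tag{A1}$$
To see this, expand $\prod_X[1+(e^{V_X}-1)]$ into polymers. The map $\mathsf T$ factorizes over compatible polymers and enlarges each activity by at most $C^{|X|}$.

### 2. A bound uniform in the cluster size

Set $|U|=1$ and $\beta=K/J$. Allow $K$ and $\varepsilon$ to have small complex arguments, with $|K|\le2K_+$. Define
$$H(z)=\sum_id_i-J\sum_e(1+s_e)+\sum_e\big[z_eh_e+z_e^2J(1+s_e)\big],$$
and $\Omega(\sigma;z)=\operatorname{Tr}\Pi_\sigma e^{-\beta H(z)}$. Then $H(1)=H$, while $\Omega(\sigma;0)$ is the weight in Proposition 1 with $V=0$.

We claim that if $z$ is supported on a bond set $B$ and $|z_e|\le R=|\varepsilon|^{-1/3}$, then
$$|\Omega(\sigma;z)/\Omega(\sigma;0)|\le C^{|B|}.\tag{A2}$$
Occupations outside $B$ are conserved. It therefore suffices to bound $\|e^{-\beta H_B}\|$ by $C^{|B|}$, where $H_B$ collects the terms that touch sites of $B$.

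For $e=\langle ij\rangle$ put $P_e=(1-d_i)(1-d_j)$ and $Q_e=1-P_e$. Following the Schrieffer–Wolff construction (compare [7]), let
$$S_e=\tfrac12(Q_eh_eP_e-P_eh_eQ_e),\qquad S=\sum_ez_eS_e .$$
A hop from the range of $P_e$ costs energy 2, so $h_e+[S_e,\sum d_i]=Q_eh_eQ_e$. An $n$-fold commutator of $S$ with a local operator multiplies its norm by at most $n!\,(C|\varepsilon|R)^n$. Consequently
$$e^SH_Be^{-S}=\sum_id_i+\sum_ez_eQ_eh_eQ_e+\sum_{e,f}z_ez_fO_{ef}+\mathcal E,$$
where $\|\mathcal E\|\le C|B|(|\varepsilon|^2+|\varepsilon R|^3)\le C|B||\varepsilon|^2$ and
$$O_{ef}=[S_e,h_f]+\tfrac12\big[S_e,[S_f,\textstyle\sum d_i]\big]+\delta_{ef}J(1+s_e).$$

The operator $O_{ef}$ vanishes unless $e$ and $f$ touch, and its norm is $O(|\varepsilon|^2)$. Moreover $PO_{ef}P=0$ for $P=P_eP_f$. For $e\neq f$, a defect remains at the far end of one bond. For $e=f$, the second-order energy $-\frac34\varepsilon^2(1+s_e)$ cancels the last term.

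Thus, for a unit vector $\phi$ and any fixed small $\eta>0$,
$$|\langle\phi,z_ez_fO_{ef}\phi\rangle|\le CR^2|\varepsilon|^2\|(1-P)\phi\|\le\eta\langle\phi,(1-P)\phi\rangle+C|\varepsilon R|^4/\eta .$$
Likewise, the $Q_eh_eQ_e$ term is bounded by $3|\varepsilon|R\langle\phi,Q_e\phi\rangle$. Both $Q_e$ and $1-P$ are dominated by local sums of the $d_i$, so $\sum d_i$ absorbs these contributions. Since $|\varepsilon R|^4\le|\varepsilon|^2$, we obtain
$$\operatorname{Re}(\beta e^SH_Be^{-S})\ge-C|\beta\varepsilon^2||B|\ge-C'|B| .$$
Together with $\|e^{\pm S}\|\le e^{C|B|}$, this proves (A2).

Now define
$$\rho(B)=\sum_{B'\subset B}(-1)^{|B\setminus B'|}\,\frac{\Omega(\sigma;1_{B'})}{\Omega(\sigma;0)} .$$
Then $\Omega(\sigma)/\Omega(\sigma;0)=\sum_B\rho(B)$. Cauchy's formula in each $z_e$ gives
$$|\rho(B)|\le(C|\varepsilon|^{1/3})^{|B|}.\tag{A3}$$

Let $\bar B$ consist of $B$ and its adjacent bonds. The activity depends only on the spins of $\bar B$. It factorizes over the components of $\bar B$, because all operators involved are even in the fermions.

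By particle-hole symmetry, each factor is even in $\sigma$. We write it in the variables $s_e$ along a spanning tree of the component, and average over spanning trees. The cluster expansion now yields (1) with $V$ analytic and $O(|\varepsilon|^{1/3})$.

### 3. Density correlations and high temperatures

For real parameters, insert $\exp(\sum v_iq_i)$ with small complex $v_i$ into the traces. The bound (A3) is unchanged. Differentiating the cluster expansion in $v$ gives
$$\mathbb E[q_i|\sigma]=b\sigma_i+f_i(\sigma),\qquad\sum_j|\operatorname{Cov}(q_i,q_j|\sigma)|\le C.\tag{A4}$$
Here $b\in[\frac34,\frac32]$ is the single-site value, and $f_i$ is odd in $\sigma$. Flipping one spin changes $\sum_if_i$ by at most $C\varepsilon^{1/3}$.

For $K\le K_-$ with $K_-$ small, we expand $e^{K\sum s_e}$ as well and sum over $\sigma$. The resulting convergent expansion gives an analytic free energy and $\sum_j|\langle q_iq_j\rangle|\le C$. Hence $D_L\to0$.

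### 4. The order $\varepsilon^2$

Return to $K\in[K_-,K_+]$. For fixed $B$, the low-lying states have an effective Hamiltonian that is analytic in $\varepsilon$ and of order $\varepsilon^2$. The other states contribute $O(e^{-c/|\varepsilon|^2})$. Up to this error, $\rho(B)$ is analytic at $\varepsilon=0$.

It vanishes at $\varepsilon=0$ by the second-order cancellation above. It is even in $\varepsilon$ because $c_i\to(-1)^ic_i$ reverses $t$. Using this for $|B|\le11$, and (A3) for larger $B$, gives $V=\varepsilon^2V^{(2)}+O(\varepsilon^4)$ with $V^{(2)}$ of finite range. We can therefore identify $V^{(2)}$ by ordinary degenerate perturbation theory on a fixed torus.

Consider a trion with $n=1$ or $2$ empty neighbors. The second-order energy is $-3n\varepsilon^2/2$, and the first-order state has squared norm $3n\varepsilon^2/4$. Two hops produce $3n$ states of energy 2 and $3n(n-1)$ states of energy 3, all with amplitude $\varepsilon^2$. The fourth-order energy is therefore
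$$\big[\tfrac98n^2-\tfrac32n-n(n-1)\big]\varepsilon^4 .$$
This gives $-\frac38\varepsilon^4$ per trion-hole bond, and a further $+\frac14\varepsilon^4$ for two adjacent such bonds.

A trion-trion-hole chain has three extra states, of amplitude $\varepsilon^2/2$ and energy 2. They contribute $-\frac38\varepsilon^4$.

With $x_e=(1+s_e)/2$, the total fourth-order energy in units of $\varepsilon^4$ is
$$-\tfrac38\sum_ex_e+\sum_{e\sim f}\big[\tfrac14x_ex_f-\tfrac38(x_e+x_f-2x_ex_f)\big]=\tfrac1{16}\sum_es_e+\tfrac14\sum_{e\sim f}s_es_f+{\rm const}.$$
Multiplying by $-\beta\varepsilon^4=-\frac43K\varepsilon^2$ gives the first two terms of (2).

At third order a trion hops with amplitude of modulus $3!\,\varepsilon^3/2^2$, which equals $2K\varepsilon/\beta$. The hop requires $x_e=1$ and changes the energy by $2J\sum_{f\sim e}s_f$. The second-order Dyson term is $(2K\varepsilon)^2x_e\,g(2K\sum_{f\sim e}s_f)$, the last term of (2).

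Finally, a single hop leaves every $\sigma_i$ unchanged, and moving a trion takes three hops. The dressing of $\Pi_\sigma$ in the low-energy space is therefore $O(\varepsilon^3)$ and does not affect (2). This proves Proposition 1.

## Appendix B: The renormalization group

### 1. Grassmann representation

Put Grassmann variables $\psi_{il}$, $l=1,2,3$, on each site, one for each bond direction. For a bond of direction $l$ from an even site $i$ to an odd site $j$, let $E_e=\psi_{il}\psi_{jl}$. With $w=\coth K$, define
$$\tfrac12\psi A\psi=\sum_i(\psi_{i1}\psi_{i2}+\psi_{i2}\psi_{i3}+\psi_{i3}\psi_{i1})+w\sum_eE_e .$$

The Fisher–Kasteleyn formula [12] expresses each Ising sum $Z$ or $Z^\gamma$ as $2^{|\Lambda|}(\sinh K)^{3|\Lambda|/2}$ times a combination of four Pfaffians $Z_\theta$. Here $\theta$ labels periodic or antiperiodic boundary conditions. The coefficients are $\pm\frac12$ and do not depend on the couplings.

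Differentiating in individual couplings shows that inserting $s_e$ amounts to inserting $\mathsf T_es_e=w+(1-w^2)E_e$. By (A1), the same formula holds for (1), with
$$Z_\theta=\int d\psi\;e^{\frac12\psi A\psi+V'(E)} .$$

Let $\delta_l$ be the bond vectors, $\mathsf D=\operatorname{diag}(e^{ik\cdot\delta_l})$ and $f=\operatorname{tr}\mathsf D$. Let $\Gamma$ be the antisymmetric matrix with $\Gamma_{12}=\Gamma_{23}=\Gamma_{31}=1$. Then
$$A(k)=\begin{pmatrix}\Gamma&w\mathsf D\\-w\bar{\mathsf D}&\Gamma\end{pmatrix},\qquad\det A=w^2\big[(w^2-3)^2+(w^2-1)(9-|f|^2)\big].\tag{B1}$$

The variables with $l=1,2$ form chains whose determinant is at least $(w^2-1)^2>0$. We integrate them out using the bound in B.2. Two variables per cell remain. Their kernel is the Schur complement $a_K(k)$, which is analytic in a strip.

Write $a=a_{K_c}$ and $\tau=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By (B1) and antisymmetry, $a_K(0)=m(K)\tau$, where $m$ has a simple zero at $K_c$. Also $\Delta(k):=\det a(k)\asymp|k|^2$ on the Brillouin zone. We include $\frac12\psi(a_K-a)\psi$ in the remaining potential $\mathcal V_0$.

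### 2. One integration step

Let $\ell_j=M^j$, with $M$ large. As in [13], write a potential as a polynomial in the lattice differences $\nabla^p\psi_x$, $|p|\le2$. Give each factor the weight $h\ell_j^{-1/2-|p|}$. Give each monomial the further weight $e^{\kappa\mathcal L/\ell_j}$, where $\mathcal L$ is the length of the shortest connected set joining its points. The constant $h$ is large and $\kappa$ is small.

The norm $\|\mathcal V\|_j$ is $\ell_j^2$ times the weighted sum of absolute coefficients per cell, minimized over representations.

We use the standard tree-determinant bound [13,14] in the following form. Suppose that, in the weighted fields, a covariance $\mathsf C$ has Gram constant below a small absolute constant, and that
$$\ell_j^{-2}\sup_x\sum_y|\mathsf C(x,y)|e^{\kappa'|x-y|/\ell_j}\le\alpha,\qquad\kappa'\le\kappa .$$
If $\alpha\|\mathcal V\|_j$ is small, then $\ln(\mathsf C*e^{\mathcal V})$ is analytic in $\mathcal V$ and is an absolutely convergent sum over connected trees. With the field weights halved, its linear part $\mathsf C*\mathcal V$ has norm at most $\|\mathcal V\|_j$. The rest has norm at most $C\alpha\|\mathcal V\|_j^2$, once $\kappa$ is also replaced by $\kappa'$.

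Take $\chi_0=1$ and $\chi_j=e^{-\ell_j^2\Delta}$ for $j\ge1$. Put
$$\mathsf C_{j+1}=(\chi_j-\chi_{j+1})a^{-1},\qquad\mathcal V_{j+1}+e_j=\ln(\mathsf C_{j+1}*e^{\mathcal V_j}),$$
where $e_j$ is the constant term, counted per cell.

The covariance equals $\operatorname{adj}a$ times an integral of $e^{-s\Delta}$ over $s$. It is therefore analytic in a strip and vanishes at $k=0$. Shifting the momentum contour gives $\alpha\le C(M)$ with $\kappa'=2\kappa/M$. The squared Gram constant is at most
$$Ch^{-2}\int\ell_j(1+\ell_j|k|)^4\chi_j\,|k|^{-1}d^2k\le C'h^{-2},$$
uniformly in $j$ and $M$.

### 3. The flow

Write $\mathcal V_j=\frac12\psi\Sigma_j\psi+\mathcal W_j$, where $\mathcal W_j$ has degree at least four, and let $\nu_j=\|\mathcal W_j\|_j$. Taylor expansion gives $\Sigma_j=m_j\tau+z_j+y_j$. Here $z_j$ is a local one-difference term fixed by $\nabla\Sigma_j(0)$, and every monomial of $y_j$ has at least two differences.

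While $\|\mathcal V_j\|_j$ is small,
$$\begin{aligned}
\nu_{j+1}&\le(C_0/M+C\|\mathcal V_j\|_j)\,\nu_j,\\
|m_{j+1}-m_j|&\le C\nu_j/\ell_j,\\
|z_{j+1}-z_j|&\le C(\ell_j^2|m_j|^2+\nu_j),\\
\|y_{j+1}\|_{j+1}&\le M^{-1}\|y_j\|_j+C(\|\mathcal V_j\|_j^2+\nu_j).
\end{aligned}\tag{B2}$$
The constant $C_0$ is independent of $M$, while $C$ may depend on it.

To prove (B2), first suppose $\mathcal W_j=0$. Then the step is exactly $\Sigma\mapsto\Sigma(1+\mathsf C_{j+1}\Sigma)^{-1}$. Since $\mathsf C_{j+1}(0)=0$, it preserves $m_j$ and changes $\nabla\Sigma(0)$ by $O(\ell_j^2|m_j|^2)$. Rescaling contracts $y_j$ by $1/M$. The slack in the exponential weight pays for Taylor expanding the nonlinear terms.

By analyticity and the Schwarz lemma, restoring $\mathcal W_j$ adds $\mathsf C_{j+1}*\mathcal W_j+O(\|\mathcal V_j\|_j\nu_j)$. Consider a monomial of the linear term with $n\ge4$ fields and $p$ differences. Passing to scale $j+1$ multiplies its weight by at most $2^nM^{2-n/2-p}$. This is $O(1/M)$ unless $n=4$ and $p=0$.

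In that case two of the four fields have the same component. Write one of them as the other plus a sum of differences along the connecting tree. The term without differences vanishes by anticommutation. The other terms cost at most
$$16\,(\mathcal L/\ell_{j+1})\,e^{-\kappa\mathcal L(1-1/M)/\ell_j}\le C_0/M .$$
This proves (B2).

Choose $M$ large, then $\delta$ small, and finally $\lambda$ small. Suppose $|K-K_c|\le\delta$ and $\ell_i|m_i|\le\delta$ for $i\le j$. Induction in (B2) gives
$$\nu_j\le C\lambda\ell_j^{-1/2},\qquad\|\mathcal V_j\|_j\le C\delta,\qquad|e_j|\le C\ell_j^{-2}.\tag{B3}$$
For the bound on $z_j$, note that $m_i=m_j+O(\lambda\ell_i^{-3/2})$. Hence $\sum_{i\le j}\ell_i^2|m_i|^2\le C(\delta^2+\lambda^2)$.

### 4. The critical point

Let $\varrho$ be a small multiple of $\delta$, and let $K_0$ be the zero of $m_0=m+O(\lambda)$. Suppose inductively that (B3) holds on the complex disc $|K-K_j|<2\varrho/\ell_j$, where $m_j(K_j)=0$.

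On this disc $m_{j+1}-m_j=O(\lambda\ell_j^{-3/2})$. On the half-size disc its derivative is $O(\lambda\ell_j^{-1/2}/\varrho)$. These errors are summable, so
$$m_{j+1}'=m'(K_c)\,[1+O(\varrho+\lambda/\varrho)] .$$
Thus $m_{j+1}$ has a unique zero $K_{j+1}=K_j+O(\lambda\ell_j^{-3/2})$, and the induction continues. The uniform limit $K^*=\lim K_j$ is analytic in $V$, and it is real for real $V$.

For real $K\ne K^*$ near $K_c$, let $n$ be the last index with $|K-K_n|<\varrho/\ell_n$. Then $\ell_n|m_n|\ge c(\delta,M)>0$, and $m_n$ has the sign of $m'(K_c)(K-K^*)$. Move $\Sigma_n$ into the Gaussian measure, whose covariance becomes $\chi_n(a+\chi_n\Sigma_n)^{-1}$.

The function $a_{12}-a_{21}$ is even in $k$ and vanishes at $0$. Therefore
$$\det(a+\chi_nm_n\tau)=\Delta+O(|m_n||k|^2)+\chi_n^2m_n^2\ge c(|k|^2+m_n^2).$$
The remainder $\chi_n(z_n+y_n)$ is $O(\delta|k|)$. It follows that
$$\|(a+\chi_n\Sigma_n)^{-1}\|\le C/(|k|+|m_n|).\tag{B4}$$
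By perturbation, (B4) persists for $|\operatorname{Im}k|\le c|m_n|$ and for complex changes of $(K,V)$ of size $c/\ell_n$. One last application of B.2, with $\alpha\le C(\delta,M)$, integrates $\mathcal W_n$.

For $K$ in the window but away from $K_c$, a single step with covariance $A^{-1}$ suffices.

Up to a term analytic across $K^*$, the pressure per cell is $\sum_{j<n}e_j$ plus a last contribution of size $O(\ell_n^{-2})$. It is analytic for $K\ne K^*$. By Cauchy's estimate, the first derivatives of these terms are $O(1/\ell_j)$ and $O(1/\ell_n)$. Each $e_j$ is analytic across $K^*$, so the pressure is $C^1$ there.

### 5. The torus

Fix $K\ne K^*$ and repeat these steps on the torus, summing the covariances over images. A zero mode, if present, is integrated only in the last step.

The number of steps is independent of $L$. In each step, trees longer than $L/4$ contribute $O(e^{-cL})$ because of the exponential weight. Shorter trees differ from the planar ones only through images, which are also $O(e^{-cL})$. The momentum sums of the logarithms of the determinants converge exponentially, since their integrands are analytic in a strip. Hence
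$$Z_\theta=\pm\exp[L^2\tilde p+O(e^{-cL})],$$
with the same $\tilde p$ for all $\theta$.

The sign comes from the Pfaffians. Pairs $\pm k$ contribute positive determinants. The point $k=0$ contributes the sign of $m_n$, and the other self-conjugate momenta keep their Ising signs. So all four signs agree with those of the Ising model on the corresponding side of $K_c$.

For the Ising model, $Z$ dominates each Pfaffian term, so these signs cannot cancel in $Z$. Also $Z^\gamma/Z$ tends to 1 for $K<K_c$ and to 0 for $K>K_c$ [10,12]. This proves (3).

### 6. The linear term

To first order in $(K-K_c,V)$, every step is a plain Gaussian convolution. The limiting mass is then the quadratic term of the full self-contraction, evaluated on the kernel of $A(0)$.

At $w=\sqrt3$, this kernel is spanned by $e^{\pm i\varphi}$. Here $\varphi=2\pi l/3$ on even sites and $\varphi=2\pi l/3-\pi/2$ on odd sites. Let $G=-A^{-1}$ be the critical two-point function, and put $\mathcal B(p,q)=\sin(\varphi_q-\varphi_p)$. For a local function $O$, define
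$$r(O)=\frac12\frac d{d\eta}\langle\mathsf TO\rangle_{G+\eta\mathcal B}\Big|_{\eta=0},\tag{B5}$$
where the average is evaluated by Wick's rule. Then $r(s_e)=1$.

Let $r(V)$ be the value of (B5) per bond. The linearized mass is proportional to $K-K_c+r(V)$. This completes the proof of Proposition 2.

## Appendix C: From twisted boundaries to order

For ferromagnets, correlation inequalities relate surface tension to magnetization [15]. The interaction (2) is frustrated, so we give a different argument.

### 1. A positive random-cluster representation

Put $v=e^{2K}-1$. For a function $\phi$ of $s_e$, let
$$\mathsf T_0\phi=\phi(-1),\qquad\mathsf T_1\phi=\frac{e^{2K}\phi(1)-\phi(-1)}v .$$
Then $e^{Ks}\phi(s)=e^{-K}[\mathsf T_0\phi+v\frac{1+s}2\mathsf T_1\phi]$. Applying this on every bond and using (A1) gives
$$F(s)\propto\sum_\omega v^{|\omega|}e^{V_\omega}\prod_{e\in\omega}\frac{1+s_e}2 ,$$
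where $\omega$ is a set of open bonds. The number $V_\omega$ is real, and it changes by $O(\lambda)$ when one bond is changed.

This is a positive coupling of Edwards–Sokal type [16]. Given $\omega$, the clusters carry independent uniform signs. The law $\mathbb P$ of $\omega$ has *finite energy*: changing one bond changes the probability by a bounded factor. Summing over spins gives
$$\langle\bar\sigma^2\rangle=\mathbb E\sum_{\mathcal C}\frac{|\mathcal C|^2}{|\Lambda|^2},\qquad\frac{Z^\gamma}Z=\mathbb P(\mathcal N_\gamma).$$
Here $\mathcal C$ runs over clusters, and $\mathcal N_\gamma$ is the event that no open cycle contains an odd number of twisted bonds.

Let $\bar f=|\Lambda|^{-1}\sum_if_i$, with $f_i$ from (A4). Given $\omega$, it has mean zero. Flipping a cluster $\mathcal C$ changes it by at most $C\varepsilon^{1/3}|\mathcal C|/|\Lambda|$. The Efron–Stein inequality gives $\langle\bar f^2\rangle\le C\varepsilon^{2/3}\langle\bar\sigma^2\rangle$. Together with (A4), this proves the last assertion of Proposition 3.

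### 2. The case $K>K^*$

By (3), all three events $\mathcal N_\gamma$ have probability $O(e^{-cL})$. Outside them, the open cycles span the mod 2 homology of the torus. Cycles with different nonzero classes intersect, so all cycles with nonzero class lie in one cluster $\mathcal C$.

Suppose $|\mathcal C|\le\delta L^2$. Among $L$ disjoint parallel seams, one contains at most $\delta L$ open bonds of $\mathcal C$. Closing these bonds produces a configuration in some $\mathcal N_\gamma$. By finite energy,
$$\mathbb P(|\mathcal C|\le\delta L^2)\le CL\sum_{n\le\delta L}\binom LnC^ne^{-cL}.$$
This tends to zero for small $\delta$. Hence $\liminf\langle\bar\sigma^2\rangle\ge\delta^2/4$.

### 3. The case $K<K^*$

Suppose $\langle\bar\sigma^2\rangle\ge c_1>0$ along a subsequence, and take a local limit of the joint law. Its spin marginal is a translation-invariant Gibbs state.

Let $\sigma_R$ be the average spin in a box of side $R$. Jensen's inequality gives $\langle\sigma_R^2\rangle\ge c_1$. By the ergodic theorem, $\sigma_R$ converges to a limit $\sigma_\infty$.

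The pressure is differentiable in the direction of the even local function $\sigma_R^2$. All translation-invariant Gibbs states therefore give this function the same mean [11], so its spatial average is almost surely constant. Letting $R\to\infty$ shows that $\sigma_\infty^2$ is almost surely a positive constant.

Finite clusters have independent signs, so an infinite cluster exists almost surely. It is unique by the Burton–Keane theorem for stationary measures with finite energy [17].

Fix a small $\delta>0$. Choose $R$ so that a box of side $R$ meets the infinite cluster with probability at least $1-\delta$. Place such boxes along a line winding around the torus, at a spacing $R'\ge R^2/\delta$.

By uniqueness, there is $R''$ such that successive boxes are joined within distance $R''$ with probability at least $1-4\delta$, for large $L$ in the subsequence. By Markov's inequality, with probability at least $\frac12$ no more than a fraction $8\delta$ of these connections fail.

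Open every bond in the boxes, and open the line across each failed or incomplete interval. This involves at most $C\delta L$ bonds, chosen in one of at most $2^{L/R'}$ ways. It creates a cycle that crosses a transverse seam an odd number of times. Finite energy gives
$$1-\mathbb P(\mathcal N_\gamma)\ge\tfrac12e^{-C'\delta L},$$
which contradicts (3) for small $\delta$. This proves Proposition 3.

## Appendix D: The coefficient $c_2$

We evaluate $r(V^{(2)})$ at $K=K_c$, where $w=\sqrt3$.

For the Ising model, (B1) shows that $G_K-G_{K_c}$ equals a nonzero constant times $\mathcal B\,(K-K_c)\ln|K-K_c|$, up to $O(|K-K_c|)$. The logarithm comes only from $k\approx0$. Thus $r(O)$ is the ratio of the logarithmic singularities of $\langle O\rangle_K$ and $\langle s_e\rangle_K$.

It follows that $r(O)$ depends only on $O$ as a function of $\sigma$. It is also unchanged when $O$ is replaced by a local Ising conditional expectation.

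### 1. Two Wick contractions

Take a bond $e=\langle ij\rangle$ of direction 3, and write $\xi_l=\psi_{il}$ and $\zeta_l=\psi_{jl}$. From $u(K_c)=4\sqrt3/9$, a bond carries a dimer with probability $w\langle E_e\rangle=5/6$. Hence $G(\xi_l,\xi_{l+1})=G(\zeta_l,\zeta_{l+1})=1/12$.

If two bonds at a site carry dimers, so does the third. For $e\sim f$ this gives $w^2\langle E_eE_f\rangle=1-3G(\xi_1,\xi_2)$. Since $\mathsf Ts_e=w-2E_e$ and $\mathcal B(\xi_1,\xi_2)=\sqrt3/2$, we find
$$r(s_es_f)=\sqrt3.\tag{D1}$$

Next let $Y$ be the product of two sums: the sum of the other two bond variables at $i$, and the corresponding sum at $j$. Put $\xi_-=\xi_1-\xi_2$ and $\xi_*=\xi_1+\xi_2-\xi_3$, and define $\zeta_-,\zeta_*$ likewise. A prime denotes the variable at the other end of a bond.

The equation $AG=-1$ allows the following substitutions:
$$w\xi_1'\simeq\xi_3-\xi_2,\quad w\xi_2'\simeq\xi_1-\xi_3,\quad w\zeta_3\simeq-\xi_-,$$
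$$w\zeta_1'\simeq\zeta_2-\zeta_3,\quad w\zeta_2'\simeq\zeta_3-\zeta_1,\quad w\xi_3\simeq\zeta_- .$$
They are valid except in contractions with $\xi_1,\xi_2,\xi_3,\zeta_1,\zeta_2,\zeta_3$, respectively. They also hold for $G+\eta\mathcal B$, because $A\mathcal B=0$.

In cross contractions, the two sums of $E$'s become $\xi_*\xi_-/w$ and $\zeta_*\zeta_-/w$. The substitutions also give
$$G(\xi_*,\zeta_-)=G(\xi_-,\zeta_*)=0,\qquad G(\xi_-,\zeta_-)=-\frac w6,$$
and $G(\xi_l,\zeta_3)=G(\xi_3,\zeta_l)=1/(12w)$ for $l=1,2$. Therefore
$$\langle Y\rangle=4\langle s_e\rangle^2-\tfrac43\,G(\xi_*,\zeta_*)\,G(\xi_-,\zeta_-).\tag{D2}$$

One Fourier integral remains. With $\mathbf u=(1,1,1)$, the even-odd block of $-A(k)^{-1}$ satisfies
$$\mathbf u^{\sf T}(-A^{-1})_{\rm eo}\mathbf u=w\,\mathbf u^{\sf T}(w^2\bar{\mathsf D}+\Gamma\bar{\mathsf D}\Gamma)^{-1}\mathbf u=\frac{2w(3f-\bar f^{\,2})}{9-|f|^2}.$$
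Multiply by $e^{-ik\cdot\delta_3}$, which by symmetry may be replaced by $\bar f/3$, and average over $k$. Using $3|f|^2-\operatorname{Re}f^3=\sum_l(1-\cos3k\cdot\delta_l)$, we obtain
$$G\Big(\sum_l\xi_l,\sum_l\zeta_l\Big)=wR_\triangle .$$
Here $R_\triangle=2\sqrt3/\pi-2/3$ is the second-neighbor resistance of the triangular lattice [18]. Thus
$$G(\xi_*,\zeta_*)=wR_\triangle-\frac8{12w}=\frac6\pi-\frac{8\sqrt3}9 .$$
Directly, $\mathcal B(\xi_*,\zeta_*)=-4$, $\mathcal B(\xi_-,\zeta_-)=-3$, and the two mixed entries vanish. Differentiating (D2) gives
$$r(Y)=\frac{4\sqrt3}3+\frac{12}\pi.\tag{D3}$$

### 2. The trion hopping term

Condition on the four spins adjacent to $e$. Let $b_i$ and $b_j$ be the sums of the outer spins next to $i$ and $j$. Put $b=b_i+b_j$ and $y=e^{-2K_c}=2-\sqrt3$. The conditional partition function is $2e^{K_c}\mathcal Z$, where
$$\mathcal Z=\cosh K_cb+y\cosh K_c(b_i-b_j).$$

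There are four classes of outer configurations:

1. $|b|=4$;
2. $|b|=2$;
3. $b_i=-b_j=\pm2$;
4. $b_i=b_j=0$.

Let $N_m=r(\mathbf 1_m/\mathcal Z)$, where $\mathbf 1_m$ is the indicator of class $m$. Take the conditional expectations of $x_e$, $1-x_e$, $s_e\sum_{f\sim e}s_f$ and $Y$, using $\cosh2K_c=2$ and $\cosh4K_c=7$. With (D1) and (D3), they give
$$\begin{aligned}
7N_1+2N_2+N_3+N_4&=\tfrac12,\\
y(N_1+2N_2+7N_3+N_4)&=-\tfrac12,\\
16\sqrt3\,(N_1-yN_3)+2\sqrt3\,(1-y)N_2&=4\sqrt3,\\
4(7-y)N_1-4(1-7y)N_3&=\tfrac{4\sqrt3}3+\tfrac{12}\pi .
\end{aligned}$$
The solution is
$$N_1=\frac{7+\sqrt3}{72}+\frac{3+\sqrt3}{12\pi},\qquad N_2=\frac{2(1+\sqrt3)}9-\frac{2(3+\sqrt3)}{3\pi},$$
$$N_3=N_1-\frac{3+\sqrt3}{12},\qquad N_3+N_4=-\frac{15+13\sqrt3}{24}+\frac{3(3+\sqrt3)}{4\pi}.$$

The identity $e^{x/2}g(x)+e^{-x/2}g(-x)=2\sinh(x/2)/x$ shows that the hopping term of (2) on bond $e$ has conditional expectation
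$$\frac{2K_c^2}{\mathcal Z}\,\frac{\sinh K_cb}{K_cb}.$$
Its $r$-value is $2\sqrt3K_c(N_1+N_2/2)+2K_c^2(N_3+N_4)$.

There are two adjacent pairs per bond, so altogether
$$-\frac{r(V^{(2)})}{K_c}=\frac1{12}+\frac{2\sqrt3}3-2\sqrt3\Big(N_1+\frac{N_2}2\Big)-2K_c(N_3+N_4).$$
Substitution gives (5). The fourth-order energies contribute $1.2380$ to $c_2$, and trion hopping contributes $0.4037$.

## References

[1] I. Titvinidze *et al.*, New J. Phys. **13**, 035013 (2011).

[2] H. Xu *et al.*, Phys. Rev. Research **5**, 023180 (2023).

[3] X. Li, H. Xu and Y. Wang, Phys. Rev. B **108**, 165102 (2023), arXiv:2101.00804.

[4] J. Stepp, E. Ibarra-García-Padilla, R. T. Scalettar and K. R. A. Hazzard, arXiv:2506.12300.

[5] X. Li, Y. Li, Q. Fu and Y. Wang, arXiv:2512.06284.

[6] H. Yoshida and H. Katsura, Phys. Rev. Lett. **126**, 100201 (2021).

[7] N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); R. Kotecký and D. Ueltschi, Commun. Math. Phys. **206**, 289 (1999).

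[8] T. Spencer, Physica A **279**, 250 (2000), reporting work with H. Pinson; V. Mastropietro, Commun. Math. Phys. **244**, 595 (2004); A. Giuliani, R. L. Greenblatt and V. Mastropietro, J. Math. Phys. **53**, 095214 (2012).

[9] OpenAI, *Conformal universality of bulk Ising correlations under weak interactions*, preprint (2026), github.com/openai/math.

[10] R. M. F. Houtappel, Physica **16**, 425 (1950); C. Domb, Adv. Phys. **9**, 149 (1960).

[11] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge, 2017), Chs. 5–6.

[12] M. E. Fisher, J. Math. Phys. **7**, 1776 (1966); P. W. Kasteleyn, J. Math. Phys. **4**, 287 (1963); D. Cimasoni and N. Reshetikhin, Commun. Math. Phys. **275**, 187 (2007).

[13] A. Giuliani, V. Mastropietro and S. Rychkov, JHEP **01** (2021) 026.

[14] M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000); J. Feldman, H. Knörrer and E. Trubowitz, arXiv:math-ph/0209045.

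[15] J. Bricmont, J. L. Lebowitz and C.-E. Pfister, Ann. N.Y. Acad. Sci. **337**, 214 (1980).

[16] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[17] R. M. Burton and M. Keane, Commun. Math. Phys. **121**, 501 (1989).

[18] D. Atkinson and F. J. van Steenwijk, Am. J. Phys. **67**, 486 (1999).
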